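\documentclass[11pt]{amsart}
\usepackage{amssymb, amscd}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\setenumerate[0]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bbD{\mathbb{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
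\newcommand\cY{\mathcal{Y}}
\newcommand\bC{\mathbf{C}}
\newcommand\bF{\mathbf{F}}
\newcommand\bK{\mathbf{K}}
\newcommand\bR{\mathbf{R}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tits}{Tits}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SP}{SP}

\title[The Steinberg homology of $\Aut(F_n)$]{The Steinberg homology of the automorphism group of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n \geq 2$, we compute the integral homology of $\Aut(F_n)$ with coefficients in the top homology group of the free factor complex. It is finite in every degree, and is first nonzero in degree $n-1$. We also prove a conjecture of Himes--Miller--Nariman--Putman by showing that this module is never the dualizing module for $\Aut(F_n)$.
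\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n$. By work of Bestvina--Feighn \cite{BF}, every finite-index subgroup $G$ of $\Aut(F_n)$ is a {\em rational duality group} of dimension $2n-2$. In other words, it has a {\em dualizing module} $\bbD$ satisfying
\begin{equation}
\label{eqn:duality}
\HH^{2n-2-i}(G;V) \cong \HH_i(G;V \otimes_{\Q} \bbD) \quad \text{for all $i$ and all $\Q[G]$-modules $V$}.
\end{equation}
For $\SL_n(\Z)$ the dualizing module comes from the homology of the Tits building, and for mapping class groups it comes from the homology of the curve complex. This paper is about the module that the same recipe produces for $\Aut(F_n)$.

\subsection{The Steinberg module}
The {\em free factor complex} $\Tits(F_n)$ is the realization of the poset of free factors $1 \neq H \neq F_n$. For $n \geq 2$, Hatcher--Vogtmann \cite{HV} showed that it has the homotopy type of a wedge of $(n-2)$-spheres. We write
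\[\St(F_n) = \widetilde{\HH}_{n-2}(\Tits(F_n);\Z) \quad \text{and} \quad \St_{\Q}(F_n) = \St(F_n) \otimes \Q\]
for the integral and rational {\em Steinberg modules}. Hatcher--Vogtmann asked whether the Steinberg module is the dualizing module.

\subsection{Earlier work}
Himes--Miller--Nariman--Putman \cite{HMNP} found a presentation of $\St_{\Q}(F_n)$, and deduced that
\[\HH_i(\Aut(F_n);\St_{\Q}(F_n)) = 0 \quad \text{for $n \geq 2$ and $i \in \{0,1\}$}.\]
Together with Gerlits's computer calculation \cite{Gerlits} of $\HH^7(\Aut(F_5);\Q)$, this gives a negative answer for $n=5$. They conjectured that the answer is negative for all $n$, apart from possible exceptions of small rank.

Since then, Aygun--Miller \cite{AM} have proved a degree theorem for the sphere complex. It yields partial resolutions of $\St(F_n)$ (see \cite[\S 1.5]{BMP}), and Br\"{u}ck--Miller--Piterman \cite{BMP} used it to prove an analogue for $F_n$ of Rognes' connectivity conjecture. In another direction, Wade--Wasserman \cite{WW} described the dualizing module of $\Out(F_n)$ using the local cohomology of the spine of Outer space. We know of no earlier work that settles the conjecture or that finds the above homology in all degrees.

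\subsection{Main theorems}
Our first theorem extends the vanishing theorem of \cite{HMNP} to all degrees, and gives the exact range in which it holds over $\Z$. For a prime $p$, let $c_p(m)$ be the number of partitions of $m$ into parts of the form $p^k-1$ with $k \geq 1$.

\begin{maintheorem}
\label{main:vanishing}
Let $n \geq 2$.
\begin{enumerate}
\item $\HH_i(\Aut(F_n);\St_{\Q}(F_n)) = 0$ for all $i \geq 0$.
\item $\HH_i(\Aut(F_n);\St(F_n)) = 0$ for $i \leq n-2$, and
\[\HH_{n-1}(\Aut(F_n);\St(F_n)) \cong \bigoplus_{p \text{ prime}} (\Z/p)^{c_p(n-1)} \neq 0.\]
\item The groups $\HH_i(\Aut(F_n);\St(F_n))$ are finite. A prime $p$ divides the order of at least one of them if and only if $p-1$ divides $n$ or $n-1$.
\end{enumerate}
\end{maintheorem}

\begin{example}
For $n=2,3,4,5$, the first nonzero groups are $\Z/2$, $\Z/6$, $(\Z/2)^2$, and $\Z/2 \oplus \Z/30$.
\end{example}

This is a consequence of a formula for all of the homology. Let $\Lie(s)$ be the multilinear part of the free Lie ring on $s$ letters, and let $L_s = \Hom(\Lie(s),\Z)$. These are representations of the symmetric group $\Sigma_s$. If $\lambda$ is a partition with $k_j$ parts equal to $j$, set
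\[W_{\lambda} = \prod_{j \geq 1} \Sigma_{j+1} \wr \Sigma_{k_j} \quad \text{and} \quad L_{\lambda} = \bigotimes_{j \geq 1} L_{j+1}^{\otimes k_j}.\]
The finite group $W_{\lambda}$ acts on $L_{\lambda}$, with $\Sigma_{k_j}$ permuting tensor factors without signs.

\begin{maintheorem}
\label{main:formula}
For all $n \geq 2$ and $i \geq 0$, we have
\[\HH_i(\Aut(F_n);\St(F_n)) \cong \bigoplus_{\lambda \vdash n-1} \HH_{i-n+1}(W_{\lambda};L_{\lambda}) \ \oplus \ \bigoplus_{\lambda \vdash n} \HH_{i-n}(W_{\lambda};L_{\lambda}).\]
\end{maintheorem}

\begin{remark}
The building blocks $\HH_{\ast}(\Sigma_s;L_s)$ are classical. Up to a shift, they are the homology groups of the layers in the symmetric power filtration of the sphere spectrum; see Theorem \ref{theorem:aronedwyer}.
\end{remark}

Finally, we prove the conjecture. It has no exceptions with $n \geq 2$, and it is unaffected by passing to finite index or by twisting the coefficients.

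\begin{maintheorem}
\label{main:duality}
Let $n \geq 2$. Then $\St_{\Q}(F_n)$ has a resolution of length $n-1$ by finitely generated projective $\Q[\Aut(F_n)]$-modules. If $G < \Aut(F_n)$ has finite index and $V$ is any $\Q[G]$-module, then $\St_{\Q}(F_n) \otimes V$ is not the dualizing module for $G$.
\end{maintheorem}

\subsection{Our approach}
We resolve $\St(F_n)$ by a chain complex of marked graphs in which every cycle passes through the basepoint. We call these graphs {\em groves}. As in \cite{HMNP}, the starting point is a pair of sphere complexes, a strategy that is parallel to Broaddus's resolution \cite{Broaddus} for the mapping class group. The new point is that all sphere systems other than groves cancel. This already gives Theorem \ref{main:vanishing}(a) and Theorem \ref{main:duality}.

For Theorem \ref{main:formula}, we treat all ranks at once. The wedge sum of groves makes the Steinberg chains into an $E_{\infty}$-algebra, a point of view we take from Galatius--Kupers--Randal-Williams \cite{GKRW}. Up to a filtration, this algebra is free on the groves that consist of a single tree. By directing the edges of these trees we divide the generators into two families. The first family cancels in all ranks $n \geq 2$. The second supports no differentials, essentially because $n$ and $n+1$ are coprime.

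\subsection{Outline}
After some preliminaries (\S \ref{section:prelim}), we construct the resolution (\S \ref{section:groves} -- \S \ref{section:resolution}). We then study directed groves (\S \ref{section:flows} -- \S \ref{section:onesink}), and finish the proofs in \S \ref{section:mainproof}.

\section{Algebraic preliminaries}
\label{section:prelim}

\subsection{Conventions}
Chain complexes are bounded below, and are complexes of free abelian groups unless we tensor them with $\Q$. We write $X[k]$ for $X$ shifted up by $k$, and $\simeq$ for a zigzag of quasi-isomorphisms. All our filtrations are finite in each degree, so a filtered map is a quasi-isomorphism if its associated graded is one.

\subsection{Homotopy orbits}
For a group $G$, let $EG$ be the normalized chain complex of the simplicial set $G^{\bullet+1}$. This is a free resolution of $\Z$. For a complex $X$ of $\Z[G]$-modules, set $X_{hG} = EG \otimes_G X$. This construction is exact and preserves quasi-isomorphisms. Since any two free resolutions are homotopy equivalent, we have
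\begin{gather*}
(\Ind_H^G X)_{hG} \simeq X_{hH}, \qquad X_{hG} \otimes X'_{hG'} \simeq (X \otimes X')_{h(G \times G')},\\
\big((X_{hG})^{\otimes k}\big)_{h\Sigma_k} \simeq (X^{\otimes k})_{h(G \wr \Sigma_k)}.
\end{gather*}

The complexes $E\Sigma_k$ form the Barratt--Eccles operad \cite{BergerFresse}, and by an {\em $E_{\infty}$-algebra} we mean an algebra over it. The {\em product} in such an algebra is the operation given by the vertex $1 \in \Sigma_2$. The free $E_{\infty}$-algebra on a complex $V$ is
\[\Sym(V) = \bigoplus_{k \geq 0} (V^{\otimes k})_{h\Sigma_k}.\]
The functor $\Sym$ preserves quasi-isomorphisms, and by the formulas above the product
\begin{equation}
\label{eqn:exponential}
\Sym(V) \otimes \Sym(V') \longrightarrow \Sym(V \oplus V')
\end{equation}
is a quasi-isomorphism. Our complexes will have an extra grading $V = \bigoplus V(n)$ by {\em rank}, which is additive under tensor products.

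\subsection{The Lie representation}
The following is well known.

\begin{lemma}
\label{lemma:lie}
Let $s \geq 2$. The group $\HH_0(\Sigma_s;L_s)$ is $\Z/p$ if $s$ is a power of a prime $p$, and is $0$ otherwise. Moreover, $\HH_i(\Sigma_s;L_s)$ is annihilated by $s$ for all $i$.
\end{lemma}
\begin{proof}
Let $A$ be the free abelian group on the words that use each of $x_1,\ldots,x_s$ once. This is a free $\Z[\Sigma_s]$-module containing $\Lie(s)$, and we identify it with its dual using the basis of words. The brackets $[\cdots[x_1,x_{a_2}],\ldots,x_{a_s}]$ are a basis of $\Lie(s)$, and the only word beginning with $x_1$ that occurs in such a bracket is $x_1x_{a_2}\cdots x_{a_s}$. Thus the restriction map $A \to L_s$ sends the words beginning with $x_1$ to a basis.

Lie elements are primitive, so this map kills the shuffle product of any two nonempty words. If $u$ is nonempty, then the shuffle product of $u$ and $x_1v$ is $ux_1v$ plus words in which $x_1$ occurs earlier. The words beginning with $x_1$ therefore span $A$ modulo shuffle products, and so $L_s$ is the quotient of $A$ by the shuffle products. Its coinvariants are thus cyclic of order $\gcd\{\binom{s}{a} : 0<a<s\}$. This number is $p$ if $s$ is a power of $p$ and is $1$ otherwise. In particular, it divides $s$.

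By the Dynkin--Specht--Wever theorem (see \cite[Chapter 1]{Reutenauer}), left-normed bracketing is an equivariant map $A \to \Lie(s)$ that restricts to multiplication by $s$ on $\Lie(s)$. Dually, multiplication by $s$ on $L_s$ factors through a free module, so it is zero on $\HH_i$ for $i>0$.
\end{proof}

We will use the following deeper result only for the ``only if'' part of Theorem \ref{main:vanishing}(c). Here $\SP^s$ is the $s^{\text{th}}$ symmetric power of the sphere spectrum.

\begin{theorem}[Arone--Dwyer \cite{AD}, Nakaoka \cite{Nakaoka}]
\label{theorem:aronedwyer}
For $s \geq 2$, we have
\[\HH_i(\Sigma_s;L_s) \cong \HH_{i+2s-2}(\SP^s/\SP^{s-1};\Z).\]
These groups have no $p$-torsion unless $s$ is a power of $p$.
\end{theorem}

To be precise, Arone--Dwyer identify $\SP^s/\SP^{s-1}$ with the suspension spectrum of the based homotopy orbits of $\Sigma_s$ on $S^s \wedge \Pi_s^{\diamond}$, where $\Pi_s^{\diamond}$ is the unreduced suspension of the partition complex. The reduced homology of $S^s \wedge \Pi_s^{\diamond}$ is $L_s$, concentrated in degree $2s-2$; see \cite{Robinson}.

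\subsection{Trees}
An {\em orientation} of a graph is an ordering $e_1 \wedge \cdots \wedge e_k$ of all its edges, subject to the rule that reordering multiplies by the sign of the permutation.

For $s \geq 2$, consider rooted trees with leaves labeled $1,\ldots,s$ in which every vertex that is not a leaf has at least two children. Let $\cY_s$ be the complex spanned by such trees with an orientation, graded by the number of edges. Its differential is the alternating sum of the collapses of the edges that do not meet a leaf.

\begin{theorem}[Robinson--Whitehouse \cite{RW}, Robinson \cite{Robinson}]
\label{theorem:trees}
The homology of $\cY_s$ is concentrated in its top degree $2s-2$. There it is isomorphic as a $\Z[\Sigma_s]$-module to $L_s$, which is free abelian of rank $(s-1)!$.
\end{theorem}

Indeed, these references show that the space of fully grown trees is a wedge of $(s-1)!$ spheres of dimension $s-3$, and that its top reduced cohomology is $\Lie(s)$ twisted by the sign character \cite[Theorem 4.1]{Robinson}. The complex $\cY_s$ is the augmented chain complex of this space, shifted by $s+1$ and twisted by the sign character coming from the $s$ leaf edges.

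\section{The complex of groves}
\label{section:groves}

\subsection{Basic definitions}
From now on, graphs are finite and connected, have a base vertex $\ast$, and have no vertices of valence one. Isomorphisms preserve $\ast$. An edge is {\em inner} if it does not meet $\ast$. A {\em marking} of a graph $\Gamma$ of rank $n$ is an isomorphism $F_n \to \pi_1(\Gamma,\ast)$, and we identify isomorphic marked graphs. Set $G_n = \Aut(F_n)$. Since $\Aut(\Gamma)$ acts faithfully on $\pi_1(\Gamma,\ast)$, a marked graph has no nontrivial automorphisms, and $G_n$ acts transitively on the markings of $\Gamma$ with stabilizer $\Aut(\Gamma)$.

\begin{definition}
A {\em grove} is a graph $\Gamma$ in which every cycle passes through $\ast$ and every vertex other than $\ast$ has valence at least $3$. The components of $\Gamma \setminus \{\ast\}$ are its {\em trees}.
\end{definition}

If we cut $\Gamma$ open at $\ast$, then each of its trees becomes a finite tree with $s \geq 2$ leaves. Such a tree contributes $s-1$ to the rank and has at most $2s-3$ edges. A grove of rank $n$ with $r$ trees therefore has between $n$ and $2n-r$ edges. The upper bound is attained exactly when all vertices other than $\ast$ are trivalent. Collapsing an edge that is not a loop takes groves to groves.

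\begin{definition}
Let $\cC(n)$ be the complex of $\Z[G_n]$-modules spanned by the oriented marked groves of rank $n$, graded by the number of edges, with
\begin{equation}
\label{eqn:differential}
d(\Gamma, e_1 \wedge \cdots \wedge e_k) = \sum_{e_i \text{ not a loop}} (-1)^{i-1} (\Gamma/e_i,\ e_1 \wedge \cdots \widehat{e_i} \cdots \wedge e_k).
\end{equation}
Set $\bC(n) = \cC(n)_{hG_n}$ and $\bC = \bigoplus_{n \geq 0} \bC(n)$.
\end{definition}

For all the complexes of marked graphs below, a bold letter will denote homotopy orbits in the same way.

\subsection{Counting trees}
Collapsing an inner edge does not change the number of trees. Collapsing an edge from $\ast$ to a vertex of valence $q$ replaces one tree by $q-1$ trees. The groves with at least $r$ trees thus span a subcomplex, and this filters $\cC(n)$ and $\bC$. For $n \geq 1$, let $\cC^1(n)$ be the quotient of $\cC(n)$ by the groves with at least two trees. Thus $\bC^1 = \bigoplus_{n \geq 1} \bC^1(n)$ is the one-tree part of $\gr \bC$.

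\subsection{Products}
Wedge sum gives chain maps $\cC(a) \otimes \cC(b) \to \cC(a+b)$ that are equivariant for $G_a \times G_b \subset G_{a+b}$. They are associative and unital, and they are graded commutative up to the action of the block transposition in $G_{a+b}$.

This makes $\bC$ into an $E_{\infty}$-algebra, by the usual construction for a permutative category \cite{May}. Explicitly, for $n = n_1+\cdots+n_k$ let $\overline{\pi} \in G_n$ be the block permutation determined by $\pi \in \Sigma_k$. The shuffle map and the function $(\pi,g_1,\ldots,g_k) \mapsto \overline{\pi}\,(g_1 \ast \cdots \ast g_k)$ give a map
\begin{equation}
\label{eqn:structure}
E\Sigma_k \otimes EG_{n_1} \otimes \cdots \otimes EG_{n_k} \longrightarrow EG_n.
\end{equation}
Its tensor product with the wedge sum induces the structure map $E\Sigma_k \otimes \bigotimes_i \bC(n_i) \to \bC(n)$. The structure maps add the numbers of trees, so $\gr \bC$ is also an $E_{\infty}$-algebra.

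\begin{lemma}
\label{lemma:free}
The map of $E_{\infty}$-algebras $\Sym(\bC^1) \to \gr \bC$ that extends the inclusion of $\bC^1$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
A marked grove amounts to an unordered decomposition of $F_n$ as a free product of nontrivial subgroups, together with a one-tree grove marked by each factor. For a partition $\lambda = (n_1,\ldots,n_k)$ with $k_j$ parts equal to $j$, the stabilizer of a decomposition with these ranks is $G_{\lambda} = \prod_j G_j \wr \Sigma_{k_j}$. Wedge sum thus gives an isomorphism of complexes
\[\bigoplus_{\lambda \vdash n} \Ind_{G_{\lambda}}^{G_n} \big(\cC^1(n_1) \otimes \cdots \otimes \cC^1(n_k)\big) \cong \gr \cC(n).\]
On the summand indexed by $\lambda$, the map in the lemma is obtained by tensoring \eqref{eqn:structure} over $G_{\lambda}$ with $\bigotimes_i \cC^1(n_i)$. Since \eqref{eqn:structure} is a map of free $\Z[G_{\lambda}]$-resolutions of $\Z$, the lemma follows.
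\end{proof}

\section{A resolution of the Steinberg module}
\label{section:resolution}

\subsection{Sphere complexes}
Let $M_{n,b}$ be the complement of $b \geq 1$ open balls in the connected sum of $n$ copies of $S^2 \times S^1$, with a basepoint on its boundary. The simplices of the {\em sphere complex} $\cS(M_{n,b})$ are the {\em sphere systems}: isotopy classes of nonempty collections of disjoint, pairwise nonisotopic spheres, none of which bounds a ball or is parallel to a boundary component. A system cuts $M_{n,b}$ into {\em pieces}, and the {\em base piece} is the one containing the basepoint. For a free factor $H$, let $\cS(M_{n,b},H)$ be the subcomplex of systems such that $\pi_1$ of the base piece contains $H$. We need three standard facts.
\begin{enumerate}[(S1)]
\item If $H$ has rank less than $n$, then $\cS(M_{n,b},H)$ is contractible. In particular, $\cS(M_{n,b})$ is contractible for $n \geq 1$. See \cite{Hatcher} and \cite[Theorem 2.1 and Lemma 2.3]{HV}.
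\item The link of a system is the join of the sphere complexes of its pieces \cite{Hatcher}.
\item The group $G_n$ acts on $\cS(M_{n,1})$ \cite{Laudenbach}. Passing to dual graphs is an equivariant bijection from the systems whose pieces are all simply connected to the marked graphs of rank $n$ whose vertices other than $\ast$ have valence at least $3$. Collapsing an edge that is not a loop corresponds to deleting its sphere. See \cite[Appendix]{Hatcher} and \cite[\S 2]{HVCerf}.
\end{enumerate}

\subsection{The resolution}
We now connect groves to the free factor complex.

\begin{theorem}
\label{theorem:resolution}
For $n \geq 2$, there is an exact sequence of $\Z[G_n]$-modules
\[0 \to \cC(n)_{2n-1} \to \cdots \to \cC(n)_{n+1} \to \cC(n)_n \to \St(F_n) \to 0.\]
Consequently, $\HH_i(G_n;\St(F_n)) \cong \HH_{i+n}(\bC(n))$.
\end{theorem}
\begin{proof}
Let $\cS = \cS(M_{n,1})$, and let $\cS' \subset \cS$ be the subcomplex of systems whose base piece is not simply connected. Following \cite{HV,HMNP}, send a simplex of $\cS'$ to $\pi_1$ of its base piece. This is a nontrivial free factor. It is proper, since every sphere either is nonseparating or cuts off a submanifold that is not simply connected. We get an equivariant order-reversing map to the poset of free factors. The preimage of the set of factors containing $H$ is the poset of simplices of $\cS(M_{n,1},H)$. By (S1) and Quillen's fiber theorem \cite{Quillen}, our map is a homotopy equivalence $\cS' \to \Tits(F_n)$.

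Let $D = C_{\ast}(\cS,\cS')[1]$, so that $D$ is graded by the number of spheres. Since $\cS$ is contractible, the homology of $D$ is $\St(F_n)$, concentrated in degree $n$. The systems with simply connected base piece give a basis for $D$. For such a system $\sigma$, let $b(\sigma)$ be the valence of the base vertex in the dual graph. When we delete a sphere $S$ from $\sigma$, one of three things happens:
\begin{itemize}
\item If $S$ does not touch the base piece, then the base piece and $b(\sigma)$ are unchanged.
\item If $S$ has the base piece on both sides, or lies between the base piece and a piece that is not simply connected, then the result is zero in $D$.
\item Otherwise $S$ lies between the base piece and a simply connected piece. The latter has $q \geq 3$ boundary components, and $b(\sigma)$ increases by $q-2$.
\end{itemize}
By (S3), it follows that $\cC(n)$ is a subcomplex of $D$. It also follows that $b$ defines a filtration of $D$, and that the differential of $\gr D$ only deletes spheres that do not touch the base piece.

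Thus $\gr D$ is a direct sum of complexes $D_{\tau}$, where $D_{\tau}$ is spanned by the systems for which $\tau$ is the set of spheres touching the base piece. Let $Z_1,\ldots,Z_r$ be the pieces of $\tau$ other than the base piece. By (S2), the complex $D_{\tau}$ is a shift of the augmented chain complex of $\cS(Z_1) \ast \cdots \ast \cS(Z_r)$. If some $Z_i$ is not simply connected, then $D_{\tau}$ is acyclic by (S1). On the other hand, for a system $\sigma$ in $D_{\tau}$, all the $Z_i$ are simply connected if and only if all pieces of $\sigma$ are simply connected and its dual graph is a grove. So the remaining summands make up $\gr \cC(n)$, where we use the filtration by $b$. We conclude that $\cC(n) \to D$ is a quasi-isomorphism. The theorem follows since $\cC(n)$ lives in degrees $n$ through $2n-1$.
\end{proof}

\subsection{Rational consequences}
Two of our results are now easy.

\begin{proof}[Proof of Theorem \ref{main:duality}]
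There are finitely many groves of rank $n$. Each $\cC(n)_k \otimes \Q$ is thus a finite sum of modules induced from characters of the finite groups $\Aut(\Gamma)$, and so is finitely generated and projective. Theorem \ref{theorem:resolution} therefore gives the desired resolution. Restricting it to $G$ and tensoring with $V$ gives a projective resolution of $\St_{\Q}(F_n) \otimes V$ of length $n-1$. Since $2n-2>n-1$, we get
\[\HH_{2n-2}(G;\St_{\Q}(F_n) \otimes V)=0.\]
However, \eqref{eqn:duality} says that $\HH_{2n-2}(G;\bbD) \cong \HH^0(G;\Q) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:vanishing}(a)]
We must show that the coinvariants of $\cC(n) \otimes \Q$ are acyclic, and in fact they are zero. As in \cite{HMNP}, it is enough to find for each grove $\Gamma$ of rank $n \geq 2$ an automorphism that reverses its orientation. If $\ast$ is the only vertex, swap two loops. Otherwise, the vertices other than $\ast$ and the inner edges form a nonempty forest, so one of these vertices meets at most one inner edge. It is joined to $\ast$ by at least two edges, and we swap two of them.
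\end{proof}

\section{Flows}
\label{section:flows}

For the integral calculation we need a directed version of $\cC(n)$.

\subsection{Basic definitions}

\begin{definition}
A {\em flow} is a graph with directed edges in which every cycle of the underlying graph passes through $\ast$, and every vertex other than $\ast$ has at least two incoming edges and at most one outgoing edge. A {\em sink} is a vertex other than $\ast$ with no outgoing edge.
\end{definition}

Only a sink can be bivalent. We define the trees of a flow as for groves. Collapsing an edge that is not a loop takes flows to flows. It does not increase the number of sinks or decrease the number of trees. We can therefore use \eqref{eqn:differential} to define the following complexes of oriented marked flows of rank $n$:
\begin{itemize}
\item $\cF(n)$ is spanned by the flows with at most one sink.
\item $\cR(n) \subset \cF(n)$ is spanned by the flows with no sink.
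\item For $n \geq 1$, the complexes $\cF^1(n)$ and $\cR^1(n)$ are the quotients of these by the flows with at least two trees, and $\cK(n) = \cF^1(n)/\cR^1(n)$.
\end{itemize}
Wedge sum makes $\bR$ into an $E_{\infty}$-algebra filtered by the number of trees. The proof of Lemma \ref{lemma:free} applies without change, and shows that
\begin{equation}
\label{eqn:freeR}
\Sym(\bR^1) \longrightarrow \gr \bR \quad \text{is a quasi-isomorphism}.
\end{equation}

\subsection{Forgetting directions}
Define $\rho\colon \cF(n) \to \cC(n)$ to be zero on flows with a bivalent sink, and to forget the directions on all other flows. This is a chain map. Indeed, suppose $\Gamma$ has a bivalent sink with edges $e'$ and $e''$. The terms $\Gamma/e'$ and $\Gamma/e''$ of $d\Gamma$ have the same underlying marked grove and cancel under $\rho$, and all other terms still have a bivalent sink. The map $\rho$ respects the filtrations by the number of trees, and it induces a map of $E_{\infty}$-algebras $\bR \to \bC$.

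\begin{lemma}
\label{lemma:forget}
The induced map $\rho\colon \cF^1(n) \to \cC^1(n)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Cut a one-tree flow open at $\ast$. The result is a tree in which each vertex has at most one outgoing edge. A tree has one more vertex than it has edges, so exactly one vertex has no outgoing edge, and all edges point towards it. Hence a marked one-tree flow is the same as a marked one-tree grove $\Gamma$ together with a cell of the cut-open tree $\widehat{\Gamma}$. A leaf gives a flow with no sink, any other vertex gives a flow with a sink at that vertex, and an edge gives a flow with a bivalent sink at its midpoint.

Filter both complexes by the number of edges of $\Gamma$. In the associated graded, the only collapses that survive are those of the two edges at a bivalent sink. They move the sink to the two ends of its edge, with opposite signs. Up to shifts, $\gr \rho$ is thus the direct sum over $\Gamma$ of the augmentations $C_{\ast}(\widehat{\Gamma}) \to \Z$. These are quasi-isomorphisms.
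\end{proof}

\begin{remark}
The resulting relation between $\cR^1$, $\cC^1$, and $\cK$ is a chain-level form of the exact sequence of Robinson--Whitehouse \cite{RW} that relates the tree representation to the Lie representations.
\end{remark}

\section{Flows with no sink}
\label{section:nosink}

The goal of this section is the following.

\begin{proposition}
\label{proposition:R}
We have $\bR(0) \simeq \Z$ and $\bR(1) \simeq \Z[1]$, and $\bR(n)$ is acyclic for $n \geq 2$.
\end{proposition}

All flows in this section have no sink. Call an edge a {\em source edge} if it starts at $\ast$. Each tree has a unique edge that ends at $\ast$, its {\em root edge}. A loop is both a source edge and a root edge.

\subsection{Labels}
Every vertex other than $\ast$ has exactly one outgoing edge, so a flow of rank $n$ has $n$ source edges. A {\em labeling} by an $n$-element set $I$ is a bijection from $I$ to the source edges. Let $\gamma_i$ be the directed path that begins with the edge labeled $i$ and continues until it first returns to $\ast$. Every edge lies on some $\gamma_i$, so a labeled flow has no nontrivial automorphisms.

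If we collapse a source edge that ends at $v \neq \ast$, then the outgoing edge of $v$ becomes a source edge, and we pass the label on to it. Other collapses do not move the labels. By induction, after we collapse the edges of a forest one at a time, the label $i$ lies on the first edge of $\gamma_i$ outside that forest. This does not depend on the order of the collapses. Formula \eqref{eqn:differential} therefore defines a chain complex $\cX_I$ spanned by the oriented $I$-labeled flows, {\em without} markings. Write $\cX_n$ if $I = \{1,\ldots,n\}$.

\begin{lemma}
\label{lemma:labels}
We have $\bR(n) \simeq (\cX_n)_{h\Sigma_n}$.
\end{lemma}
\begin{proof}
Consider the complex of oriented flows that are both marked and labeled. It has an action of $G_n \times \Sigma_n$. Since neither marked flows nor labeled flows have nontrivial automorphisms, it is free over each of the two factors. Its $\Sigma_n$-coinvariants are $\cR(n)$ and its $G_n$-coinvariants are $\cX_n$. Both sides thus compute its homotopy orbits under $G_n \times \Sigma_n$.
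\end{proof}

\subsection{Top cohomology}
For $n \geq 1$, the top degree of $\cX_n$ is $2n-1$. Its generators in this degree have one tree, and all their vertices other than $\ast$ are trivalent. We call such flows {\em binary}, and write them as brackets of their labels. We use the basis of labeled flows to identify cochains with chains, and write $\delta$ for the coboundary.

\begin{lemma}
\label{lemma:top}
For $n \geq 2$, we have $\HH^{2n-1}(\cX_n;\Z) = 0$.
\end{lemma}
\begin{proof}
We must show that every binary flow is a coboundary. Collapsing an inner edge of a binary flow creates a vertex of valence $4$. The coboundary of the result is a signed sum of the three binary flows obtained by splitting that vertex. Modulo coboundaries, we can thus express $[A,[B,B']]$ in terms of $[[A,B],B']$ and $[[A,B'],B]$, whose second entries have fewer labels. It is therefore enough to deal with the flows $[T,j]$, where $j$ is a label and $T$ is a binary flow on the other $n-1$ labels.

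Fix an orientation $\omega$ of $T$. We add a new source edge $\epsilon$ labeled $j$ to $T$ in the following ways.
\begin{itemize}
\item For a vertex $v$ of $T$, let $T_v$ be the flow in which $\epsilon$ ends at $v$, oriented by $\epsilon \wedge \omega$. We allow $v = \ast$, in which case $\epsilon$ is a loop.
\item For an edge $e$ of $T$, let $T_e$ be the binary flow in which $\epsilon$ ends at the midpoint of $e$. Let $e^-$ and $e^+$ be the first and second halves of $e$. Writing $\omega = e \wedge \omega_e$, orient $T_e$ by $\epsilon \wedge e^- \wedge e^+ \wedge \omega_e$.
\end{itemize}
If $r$ is the root edge of $T$, then $[T,j] = \pm T_r$. We will prove that
\begin{equation}
\label{eqn:telescope}
\delta\Big(\sum_{v} T_v\Big) = \pm T_r,
\end{equation}
where the sum is over all vertices of $T$, including $\ast$.

To do this, we list the pairs $(U,x)$ consisting of a binary flow $U$ and an edge $x$ such that $U/x$ is one of the $T_v$. If $v \neq \ast$, then $U/x$ has one tree, so $x$ is inner and $U$ is one of the three splittings of $v$. In this case $U = T_e$ for an edge $e$ at $v$, and $x = e^{\pm}$. If $v = \ast$, then $x$ joins $\ast$ to a trivalent vertex $w$, and one of the other two edges at $w$ becomes the loop labeled $j$. There are two cases. If $x$ is not labeled $j$, then that other edge is the edge $\epsilon$ labeled $j$, and again $U = T_e$ and $x = e^{\pm}$ for some $e$. If $x$ is labeled $j$, then the outgoing edge of $w$ becomes the loop, so $(U,x) = (T_r,\epsilon)$.

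Conversely, all these pairs occur. For an edge $e$ of $T$ from $u$ to $v$, the collapse of $e^-$ contributes $-T_u$ to $dT_e$, and the collapse of $e^+$ contributes $+T_v$. The pairs $(T_e,e^-)$ and $(T_e,e^+)$ therefore cancel on the left side of \eqref{eqn:telescope}. Only $(T_r,\epsilon)$ remains, which proves \eqref{eqn:telescope}.
\end{proof}

\subsection{Acyclicity}

\begin{proof}[Proof of Proposition \ref{proposition:R}]
We have $\cX_0 = \Z$ and $\cX_1 = \Z[1]$. By Lemma \ref{lemma:labels}, it is enough to prove that $\cX_n$ is acyclic for $n \geq 2$. We do this by induction on $n$.

Let $I = \{1,\ldots,n\}$, and filter $\cX_n$ by the number of labels on the tree that carries the label $1$. Collapsing an edge of this tree that meets $\ast$ breaks it into at least two trees, each carrying a label, and so lowers this number. All other collapses preserve its set of labels. Hence
\[\gr \cX_n \cong \bigoplus_{1 \in J \subseteq I} \cX^1_J \otimes \cX_{I \setminus J},\]
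where $\cX^1_J$ is spanned by the one-tree flows and its differential collapses inner edges. If $|J|=1$ then $\cX^1_J = \Z[1]$, and otherwise deleting the root edge identifies $\cX^1_J$ with $\cY_{|J|}[1]$. By Theorem \ref{theorem:trees}, in both cases its homology is free of rank $(|J|-1)!$ and is concentrated in degree $2|J|-1$.

By induction, only the summands with $|I \setminus J| \leq 1$ have nonzero homology. The summand $J=I$ contributes $\Z^{(n-1)!}$ in degree $2n-1$. Each of the $n-1$ summands with $|J|=n-1$ contributes $\Z^{(n-2)!}$ in degree $2n-2$. The only possibly nonzero homology groups of $\cX_n$ are thus
\[\HH_{2n-1}(\cX_n) = \ker(\partial) \quad \text{and} \quad \HH_{2n-2}(\cX_n) = \operatorname{coker}(\partial)\]
for some homomorphism $\partial\colon \Z^{(n-1)!} \to \Z^{(n-1)!}$. By Lemma \ref{lemma:top} and universal coefficients, $\ker(\partial)=0$ and $\operatorname{coker}(\partial)$ is torsion-free. So $\partial$ is an isomorphism.
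\end{proof}

\section{Flows with one sink}
\label{section:onesink}

\subsection{One tree}
We first identify $\bK(n)$.

\begin{lemma}
\label{lemma:K}
For $n \geq 1$, we have $\bK(n) \simeq (L_{n+1})_{h\Sigma_{n+1}}[2n]$. In particular, $\HH_{\ast}(\bK(n))$ is annihilated by $n+1$.
\end{lemma}
\begin{proof}
The complex $\cK(n)$ is spanned by the one-tree flows with a sink. Collapsing an edge that meets $\ast$ either destroys the sink or creates a second tree, so the differential only collapses inner edges. If we collapse all inner edges, we get a marking of the graph with $n+1$ edges running from $\ast$ to the sink. The group $G_n$ acts transitively on these markings with stabilizer $\Sigma_{n+1}$. The flows lying over one of them are the trees with $n+1$ labeled leaves, rooted at the sink. Therefore $\cK(n) \cong \Ind_{\Sigma_{n+1}}^{G_n} \cY_{n+1}$. Now apply Theorem \ref{theorem:trees} and Lemma \ref{lemma:lie}.
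\end{proof}

\subsection{Lifting}
The next result is where we use that $n$ and $n+1$ are coprime.

\begin{proposition}
\label{proposition:lift}
For $n \geq 1$, there is a complex $P(n)$ and a chain map $\phi\colon P(n) \to \bF(n)$ whose composition with the projection $\bF(n) \to \bK(n)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
It is enough to show that $\HH_i(\bF(n)) \to \HH_i(\bK(n))$ is split surjective for all $i$. Indeed, we can then let $P(n)$ be the direct sum over $i$ of two-term free resolutions of the groups $\HH_i(\bK(n))$, shifted by $i$, and realize the splittings by a chain map.

Filter $\cF(n)/\cR(n)$ by the rank $m$ of the tree containing the sink. Collapsing an edge of this tree that meets $\ast$ either destroys the sink or breaks the tree into at least two trees of positive rank. All other collapses preserve $m$. The graded pieces are thus
\[\Ind_{G_m \times G_{n-m}}^{G_n} \big(\cK(m) \otimes \cR(n-m)\big) \quad \text{for $1 \leq m \leq n$},\]
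and the piece with $m=n$ is the quotient $\cK(n)$. Let $N$ be the kernel of $\bF(n) \to \bK(n)$. Taking homotopy orbits, we see that $N$ has a filtration whose graded pieces are quasi-isomorphic to
\[\bR(n) \quad \text{and} \quad \bK(m) \otimes \bR(n-m) \quad \text{for $1 \leq m \leq n-1$}.\]

If $n=1$, then $N \simeq \Z[1]$. Since $\HH_{\ast}(\bK(1))$ is torsion and lies in degrees at least $2$, the map $\HH_i(\bF(1)) \to \HH_i(\bK(1))$ is an isomorphism for $i \geq 2$ and has zero target otherwise.

If $n \geq 2$, then Proposition \ref{proposition:R} gives $N \simeq \bK(n-1)[1]$. By Lemma \ref{lemma:K}, the homology of $N$ is annihilated by $n$ and that of $\bK(n)$ by $n+1$. The connecting homomorphisms therefore vanish, and the short exact sequences
\[0 \to \HH_i(N) \to \HH_i(\bF(n)) \to \HH_i(\bK(n)) \to 0\]
split.
\end{proof}

\section{Proofs of the main theorems}
\label{section:mainproof}

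\subsection{A tensor decomposition}
Let $P = \bigoplus_{n \geq 1} P(n)$ and $\phi\colon P \to \bF$ be as in Proposition \ref{proposition:lift}. The map $\rho\phi\colon P \to \bC$ extends to a map of $E_{\infty}$-algebras $\Sym(P) \to \bC$. Multiplying it with $\rho\colon \bR \to \bC$, we get a rank-preserving chain map
\[\Phi\colon \bR \otimes \Sym(P) \longrightarrow \bC \otimes \bC \longrightarrow \bC.\]

\begin{proposition}
\label{proposition:tensor}
The map $\Phi$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The sequence $0 \to \bR^1 \to \bF^1 \to \bK \to 0$ is exact, and $P \to \bF^1 \to \bK$ is a quasi-isomorphism. So $\bR^1 \oplus P \to \bF^1$ is a quasi-isomorphism. By Lemma \ref{lemma:forget}, so is the composite $\psi\colon \bR^1 \oplus P \to \bF^1 \to \bC^1$.

Filter $\bR$ and $\bC$ by the number of trees, and give the summand $(P^{\otimes k})_{h\Sigma_k}$ of $\Sym(P)$ filtration $k$. Every grove of positive rank has at least one tree, so $\Phi$ is a filtered map. The filtrations are finite in each rank. Consider the diagram
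\[\begin{CD}
\Sym(\bR^1) \otimes \Sym(P) @>>> \Sym(\bR^1 \oplus P) @>{\Sym(\psi)}>> \Sym(\bC^1) \\
@VVV @. @VVV \\
\gr \bR \otimes \Sym(P) @= \gr(\bR \otimes \Sym(P)) @>{\gr \Phi}>> \gr \bC.
\end{CD}\]
It commutes, since both composites are the product of the algebra maps $\Sym(\bR^1) \to \gr \bC$ and $\Sym(P) \to \gr \bC$ that extend the two components of $\psi$. The top row consists of quasi-isomorphisms by \eqref{eqn:exponential} and the previous paragraph. The vertical maps are quasi-isomorphisms by \eqref{eqn:freeR} and Lemma \ref{lemma:free}. Thus $\gr \Phi$ is a quasi-isomorphism, and hence so is $\Phi$.
\end{proof}

\subsection{The calculation}

\begin{proof}[Proof of Theorem \ref{main:formula}]
Propositions \ref{proposition:R} and \ref{proposition:tensor} give
\[\bC(n) \simeq \Sym(P)(n-1)[1] \oplus \Sym(P)(n).\]
By Lemma \ref{lemma:K}, we have $P(j) \simeq (L_{j+1})_{h\Sigma_{j+1}}[2j]$. These shifts are even, so they introduce no signs when tensor factors are permuted. Therefore
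\[\Sym(P)(m) \simeq \bigoplus_{\lambda \vdash m}\ \bigotimes_{j} \big(P(j)^{\otimes k_j}\big)_{h\Sigma_{k_j}} \simeq \bigoplus_{\lambda \vdash m} (L_{\lambda})_{hW_{\lambda}}[2m].\]
Now take homology in degree $i+n$ and apply Theorem \ref{theorem:resolution}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:vanishing}(b) and (c)]
For $i \leq n-2$, every term in Theorem \ref{main:formula} is a homology group of negative degree. For $i=n-1$, we get the direct sum over $\lambda \vdash n-1$ of the groups $\HH_0(W_{\lambda};L_{\lambda})$. Such a group is the tensor product over $j$ of the $k_j^{\text{th}}$ symmetric powers of the cyclic groups $\HH_0(\Sigma_{j+1};L_{j+1})$. By Lemma \ref{lemma:lie}, it is $\Z/p$ if there is a prime $p$ such that all parts of $\lambda$ have the form $p^k-1$, and is $0$ otherwise. Since $c_2(n-1) \geq 1$, this proves (b).

For (c), the groups in Theorem \ref{main:formula} are finitely generated, so they are finite by (a). If $p-1$ divides some $m \in \{n-1,n\}$, then the partition of $m$ with all parts equal to $p-1$ contributes a summand $\HH_0(W_{\lambda};L_{\lambda}) = \Z/p$. If $p-1$ divides neither $n-1$ nor $n$, then every $\lambda$ in Theorem \ref{main:formula} has a part $j$ such that $j+1$ is not a power of $p$. For this $j$, Lemma \ref{lemma:lie} and Theorem \ref{theorem:aronedwyer} say that $\HH_{\ast}(\Sigma_{j+1};L_{j+1})$ vanishes after localizing at $p$. By the K\"{u}nneth formula and the Hochschild--Serre spectral sequence for the normal subgroup $\prod_j (\Sigma_{j+1})^{k_j}$ of $W_{\lambda}$, the same holds for $\HH_{\ast}(W_{\lambda};L_{\lambda})$.
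\end{proof}

\end{document}
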